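\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfZ}{\mathbf{Z}}
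\newcommand{\zi}{\zeta^{\triangleleft}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Direct products and universality for ideal growth]{Direct products and universality for ideal growth in nilpotent Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate a class-$2$-nilpotent Lie ring with every projective scheme and compute its local ideal zeta functions, at all primes and in all characteristics. Up to explicit rational functions, they are the Poincar\'e series of the scheme. We use the construction to answer a question of Carnevale, Schein, and Voll. There is a class-$2$-nilpotent Lie ring $\mcL$ with uniform ideal zeta function such that $\mcL\times\Z$, $\mcL\times\mcL$, and all base extensions of $\mcL$ to number rings other than $\Z$ fail to be finitely uniform. In the opposite direction we prove, for arbitrary rings, that uniformity of the direct squares implies uniformity of all direct products and base extensions, on the primes that split completely in a suitable number field.
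\end{abstract}
\maketitle

\section{Introduction}

This paper has two aims. We study how uniformity of ideal zeta functions behaves under direct products and base extension. We also show that the ideal zeta functions of class-$2$-nilpotent Lie rings realize the Poincar\'e series of all projective schemes. The second result supplies the main construction for the first, and we begin with the application.

\subsection{Uniformity of ideal zeta functions under direct products}

By a \emph{ring} we mean a free abelian group of finite rank with a bi-additive multiplication. For a ring $\mcL$ and a commutative ring $R$, put $\mcL(R)=\mcL\otimes R$. The \emph{ideal zeta function} of $\mcL$ is
$$\zi_{\mcL}(s)=\sum_{I}|\mcL:I|^{-s}=\prod_{p}\zi_{\mcL,p}(s),$$
where the sum is over the two-sided ideals of finite index. Each Euler factor is rational in $p^{-s}$; see \cite{GSS}.

As in \cite{CSV}, we call $\mcL$ \emph{finitely uniform} if there is a finite subset of $\Q(X,Y)$ that contains, for every prime $p$, a function $W$ with $\zi_{\mcL,p}(s)=W(p,p^{-s})$. We call $\mcL$ \emph{uniform} if one function serves for all primes. We call $\mcL$ \emph{potentially uniform} if one function serves for almost all primes that split completely in some number field. Finite uniformity implies potential uniformity; see Lemma~\ref{lem:generic}.

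Carnevale, Schein, and Voll \cite[Theorem~1.2]{CSV} exhibited a class $\mathfrak{L}$ of uniform Lie rings which is closed under direct products and contains the free class-$2$-nilpotent Lie rings. For $\mcL\in\mathfrak{L}$ and a number ring $\mcO$, they showed that the unramified Euler factors of $\zi_{\mcL(\mcO)}(s)$ are given by one rational function for each decomposition type. They left open whether uniformity, or finite uniformity, always passes from the factors to a direct product \cite[Section~1.1]{CSV}. They also asked for a conceptual description of the rings within reach of their method \cite[Remark~1.5]{CSV}.

\subsubsection{Main results}

Both versions of the question on direct products have a negative answer, even in nilpotency class two and with one factor equal to the abelian Lie ring $\Z$.

\begin{thm}\label{thm:counter}
There is a uniform class-$2$-nilpotent Lie ring $\mcL$ such that none of the following Lie rings is finitely uniform, or even potentially uniform:
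\begin{enumerate}
\item $\mcL\times\Z^k$, for any $k\geq 1$;
\item the direct power $\mcL^g$, for any $g\geq 2$;
\item $\mcL(\mcO)$, for the ring of integers $\mcO$ of any number field other than $\Q$.
\end{enumerate}
Moreover, $\mcL\simeq\mcL_0\times\Z$ for a Lie ring $\mcL_0$ that is not potentially uniform.
\end{thm}

Every class-$2$-nilpotent Lie ring is the Lie ring of a finitely generated torsion-free nilpotent group, and its ideal zeta function is the normal zeta function of that group; see \cite[p.~206]{GSS} and \cite[Section~1.1.1]{CSV}. Hence there is such a group $G$ of class two whose normal zeta function is uniform, while those of $G\times\Z$ and $G\times G$ are not finitely uniform.

Our second theorem says that, for potential uniformity, any such failure is already visible in the square of one of the factors. It holds for all rings, nilpotent or not.

\begin{thm}\label{thm:square}
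Let $\mfU$ be the class of rings $\mcL$ such that $\mcL\times\mcL$ is potentially uniform.
\begin{enumerate}
\item A product $\mcL_1\times\mcL_2$ lies in $\mfU$ if and only if $\mcL_1$ and $\mcL_2$ do.
\item For $\mcL\in\mfU$ there are a number field $K$ and a finite set $S$ of primes with the following property. For every tuple $\mathbf f=(f_1,\dots,f_g)\in\N^g$ there is $W_{\mathbf f}\in\Q(X,Y)$ such that
$$\zi_{\mcL(\mcO),p}(s)=W_{\mathbf f}(p,p^{-s})$$
whenever $\mcO$ is a number ring and $p\notin S$ splits completely in $K$ and is unramified in $\mcO$, with inertia degrees $f_1,\dots,f_g$.
\item Conversely, if $\mcL(\mcO)$ is potentially uniform for one number ring $\mcO$ of even degree, then $\mcL\in\mfU$.
\end{enumerate}
In particular, $\mfU$ is the largest class of potentially uniform rings that is closed under direct products.
\end{thm}

\begin{rem}
Up to the restriction to split primes, Theorem~\ref{thm:square} characterizes the rings that satisfy the uniformity statement of \cite[Theorem~1.2]{CSV}. We do not know whether finite uniformity of $\mcL\times\mcL$ implies finite uniformity of all powers of $\mcL$. The Lie ring in Theorem~\ref{thm:counter} has very large rank, which we have not tried to reduce.
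\end{rem}

\subsubsection{Previous and related work}
\begin{enumerate}
\item Du Sautoy and Grunewald \cite{dSG} showed that almost all Euler factors of $\zi_{\mcL}(s)$ are determined by the numbers of $\F_p$-points of finitely many varieties. This raised the question of which varieties are needed. Formulae of the shape $W_0+|V(\F_p)|\,W_1$ were obtained by du Sautoy \cite{dS} for an elliptic curve $V$, and by Voll \cite{V04,V05} for smooth plane curves and for smooth Pfaffian hypersurfaces without lines. Paajanen \cite{P} treated Pfaffian hypersurfaces containing linear spaces. Corollary~\ref{cor:universal} below gives such a formula for every smooth projective variety.
\item Positive results on direct products and base extensions of particular Lie rings are found in \cite[Theorem~3]{GSS}, \cite{SV}, and \cite{CSV}. These papers reduce the count to projections onto the factors, an idea that also underlies our Proposition~\ref{pro:average}. Central products are studied in \cite{BS}.
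\item Du Sautoy and Lee \cite{dSL} recently showed that the normal zeta function of the free nilpotent group of class eight on two generators is not uniform.
\item The use of $\ell$-adic representations to pass from $\Z_p$ to its extensions follows Serre \cite{S2} and Rossmann \cite{R}. Re-embedding a variety so that it becomes visible in linear algebra data is familiar from Reineke's theorem on quiver Grassmannians \cite{Re}.
\end{enumerate}

\subsubsection{Methodology}

For Theorem~\ref{thm:square} we write the local ideal zeta function as an average, with Cohen--Lenstra weights, of an invariant that is multiplicative under direct products. The zeta function of $\mcL\times\mcL$ is then a sum of squares, and its extremal non-uniform part cannot cancel.

For Theorem~\ref{thm:counter} we hide an elliptic curve in a Lie ring, by making its contributions cancel in every coefficient of every Euler factor. A family of quadric surfaces supplies contributions of negative sign. A change of variables in a toric integral matches them with the positive ones, but only if two numerical invariants of the Lie ring take prescribed values. One of these is the rank of the abelianization, which changes on passing to $\mcL\times\Z$.

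\subsection{Counting ideals with Poincar\'e series}

Throughout, $\lri$ is a compact discrete valuation ring of any characteristic, with maximal ideal $\mfp$ and residue field of cardinality $q$. For an $\lri$-algebra $L$, the series $\zeta^{\triangleleft\,\lri}_L(s)$ enumerates its $\lri$-ideals of finite index. The \emph{Poincar\'e series} of a scheme $V$ of finite type is
$$P_{V,\lri}(z)=\sum_{r\geq1}|V(\lri/\mfp^r)|\,z^r.$$

\begin{thm}\label{thm:universal}
Let $R$ be $\Z$ or a compact discrete valuation ring, and let $V$ be a projective $R$-scheme. There are a class-$2$-nilpotent $R$-Lie algebra $\mcL_V$, free of finite rank, integers $a,b\geq1$, and explicit functions $W_0,W_1\in\Q(X,Y)$ with $W_1(X,0)=1$, such that
$$\zeta^{\triangleleft\,\lri}_{\mcL_V\otimes_R\lri}(s)=W_0(q,q^{-s})+W_1(q,q^{-s})\,P_{V,\lri}(q^{a-bs})$$
for every $\lri$ that is an $R$-algebra.
\end{thm}

No smoothness is assumed and no prime is excluded.

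\begin{cor}\label{cor:universal}\
\begin{enumerate}
\item For every smooth projective variety $V$ over $\Q$ there are a class-$2$-nilpotent Lie ring $\mcL$ and $W_0,W_1\in\Q(X,Y)$, with $W_1\neq0$, such that for almost all $p$
$$\zi_{\mcL,p}(s)=W_0(p,p^{-s})+|V(\F_p)|\,W_1(p,p^{-s}).$$
\item Suppose that $\zeta^{\triangleleft\,\lri}_L(s)$ is rational in $q^{-s}$ for all class-$2$-nilpotent $\lri$-Lie algebras $L$ that are free of finite rank. Then Igusa's local zeta function of every polynomial over $\lri$ is rational.
\end{enumerate}
\end{cor}

Part (1) is a converse to the theorem of du Sautoy and Grunewald. Part (2) is of interest in positive characteristic, where its conclusion is, to our knowledge, an open problem.

\subsection{Organization and notation}

\subsubsection{} Section~\ref{sec:prelim} collects known results. In Section~\ref{sec:schemes} we construct Lie rings from projective schemes and prove Theorem~\ref{thm:universal}. Section~\ref{sec:products} treats direct products of arbitrary rings and contains the proof of Theorem~\ref{thm:square}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

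\subsubsection{} We write $[n]=\{1,\dots,n\}$, $t=q^{-s}$, and $y=t^{-2}$. The valuation on $\lri$ is $v$. A module of \emph{type} $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is one isomorphic to $B_\lambda=\bigoplus_i\lri/\mfp^{\lambda_i}$, and $|\lambda|=\sum_i\lambda_i$. We let $\mcA\subset\Q(X)$ be the ring of rational functions without poles in the real interval $(1,\infty)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and Igusa functions}

For $I=\{i_1<\dots<i_l\}\subseteq[c]$, let $\binom{c}{I}_Y=\binom{c}{i_l}_Y\cdots\binom{i_2}{i_1}_Y$ be the Gaussian multinomial. The \emph{Igusa function} of degree $c$ is
$$I_c(Y;X_1,\dots,X_c)=\sum_{I\subseteq[c]}\binom{c}{I}_Y\prod_{i\in I}\frac{X_i}{1-X_i}.$$
We say that a lattice $M\leq\lri^c$ has type $\lambda$ if $\lri^c/M$ does. Put $r_i=\lambda_i-\lambda_{i+1}$ for $i\in[c]$, where $\lambda_{c+1}=0$, and $I=\{i\mid r_i>0\}$. The number of lattices of type $\lambda$ is
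\begin{equation}\label{eq:lattices}
\binom{c}{I}_{q^{-1}}\prod_{i=1}^c q^{i(c-i)r_i};
\end{equation}
cf.\ \cite[Section~4.2]{CSV}. We put $\zeta_{\lri^n}(s)=\prod_{i=0}^{n-1}(1-q^it)^{-1}$.

Let $L=U\oplus Z$ be the Lie algebra defined by an alternating bilinear map $U\times U\to Z$, where $U\simeq\lri^n$ and $Z=\lri^c$ is central. For $M\leq Z$ of finite index, put
$$\Rad(M)=\{u\in U\mid [u,U]\subseteq M\},\qquad q^{\rho(M)}=|U:\Rad(M)|.$$
Sorting the ideals by their intersection $M$ with $Z$, as in \cite[Lemma~6.1]{GSS}, gives
\begin{equation}\label{eq:GSS}
\zeta^{\triangleleft\,\lri}_L(s)=\zeta_{\lri^n}(s)\sum_{M\leq Z}|Z:M|^{n-s}\,t^{\rho(M)}.
\end{equation}

\subsection{Denef's formula}

We use two standard consequences of resolution of singularities with good reduction; see \cite[Sections~2 and~3]{D} and \cite{dSG}.

\begin{pro}\label{pro:denef}\
\begin{enumerate}
\item Let $g_1,\dots,g_k\in\Z[x_1,\dots,x_d]$. There are a finite set $S$ of primes and finitely many separated $\Z$-schemes $\mcY_i$ of finite type with the following property. For each $\mathbf n\in\N_0^k$ there are $R_{i,\mathbf n}\in\mcA$ such that the set $\{x\in\lri^d\mid v(g_j(x))\geq n_j\text{ for all }j\}$ has measure $\sum_i|\mcY_i(\F_q)|R_{i,\mathbf n}(q)$, for all $p\notin S$ and all finite unramified extensions $\lri$ of $\Z_p$.
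\item For a fixed ring $\mcL$, the rational functions $\zi_{\mcL,p}(s)$ have numerators and denominators of degree in $p^{-s}$ bounded independently of $p$.
\end{enumerate}
\end{pro}

\subsection{An elliptic curve}\label{subsec:curve}

Let $E\subset\PP^2_\Z$ be defined by the cubic form
$$f=x_2^2x_0+x_2x_0^2-x_1^3+x_1^2x_0.$$
It has discriminant $-11$ and no complex multiplication. Its only singular point modulo $11$ is the node $(1:8:5)$. Since $f(1,8,5)=-11\cdot38$, we have $v(f)=1$ on the whole residue class of the node in $\PP^2(\Z_{11})$. Put $E_p=|E(\F_p)|$.

\begin{lem}\label{lem:curve}
Let $\Phi\in\Q(X)[\mathsf E]$ be non-constant in $\mathsf E$. Suppose that, for some $j$, the coefficient of $p^{-js}$ in $\zi_{\mcL,p}(s)$ equals $\Phi(p,E_p)$ for almost all $p$ that split completely in some number field. Then $\mcL$ is neither finitely nor potentially uniform.
\end{lem}

\begin{proof}
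Otherwise a non-zero polynomial vanishes at $(p,E_p)$ for almost all $p$ that split completely in some number field. By Chebotarev's theorem and Serre's open image theorem \cite{S1}, it then vanishes at $(\det\gamma,\det\gamma+1-\operatorname{tr}\gamma)$ for all $\gamma$ in an open subgroup of $\mathrm{GL}_2(\Z_\ell)$. These points are Zariski dense in the plane, a contradiction.
\end{proof}

\section{Lie rings associated with projective schemes}\label{sec:schemes}

\subsection{Orders of contact}

Let $\bfV=(V_1,\dots,V_m)$ be a family of closed subschemes of a scheme $\mcX$ of finite type. For $x\in\mcX(\lri/\mfp^r)$, let $e_j(x)$ be the largest $e\in\{0,\dots,r\}$ such that $x$ lies on $V_j$ modulo $\mfp^e$. For $i\leq r$, put $\phi_i(x)=\sum_j\min\{i,e_j(x)\}$, and define
$$h_r(\bfV)=\sum_{x\in\mcX(\lri/\mfp^r)}\bigl(y^{\phi_r(x)}-y^{\phi_{r-1}(x)}\bigr).$$
Only points lying on some $V_j$ modulo $\mfp^r$ contribute. The following is immediate.

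\begin{lem}\label{lem:intrinsic}
The quantity $h_r(\bfV)$ is unchanged by closed immersions of $\mcX$ into larger schemes, and it is additive over disjoint unions. For any scheme $V$ of finite type,
$$h_r(V\times V_1,\dots,V\times V_m)=|V(\lri/\mfp^r)|\,h_r(\bfV).$$
If $m=1$, then $h_r(\bfV)=(1-t^2)\,y^r\,|V_1(\lri/\mfp^r)|$.
\end{lem}

\subsection{The construction}

Let $c\geq2$ and $Z=R^c$. Let $V\subseteq\PP^{c-1}_R$ be cut out by cubic forms $f_1,\dots,f_k$, where $k\geq1$. Choose bilinear maps $\mu_i:R^c\times R^c\to R^c$ with $x\cdot\mu_i(x,x)=f_i(x)$, where the dot is the standard scalar product. Put
$$U_V=\bigl(R^c\oplus\Alt_c(R)\bigr)^{k+1},$$
where $\Alt_c$ denotes the alternating $c\times c$ matrices. For $u=(\xi_i,A_i)_{i=0}^k$ and $u'=(\xi'_i,A'_i)_{i=0}^k$, define
\begin{equation}\label{eq:bracket}
[u,u']=\sum_{i=0}^k(A_i\xi_i'-A_i'\xi_i)+\sum_{i=1}^k\bigl(\mu_i(\xi_0,\xi_i')-\mu_i(\xi_0',\xi_i)\bigr)\in Z.
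\end{equation}

Now extend scalars to $\lri$. If $M\leq Z$ has type $\lambda$, there is a basis $x_1,\dots,x_c$ of $\lri^c$ such that
$$M=\{z\mid x_j\cdot z\in\mfp^{\lambda_j}\text{ for all }j\}.$$
Put $r=\lambda_1-\lambda_2$. If $r>0$, then the point $x(M)\in\PP^{c-1}(\lri/\mfp^r)$ defined by $x_1$ depends only on $M$. Indeed, it is the reduction modulo $\mfp^r$ of the dual lattice of $M$, rescaled to be primitive.

\begin{pro}\label{pro:index}
Let $e=\min\{r,v(f_1(x_1)),\dots,v(f_k(x_1))\}$. For the bracket \eqref{eq:bracket},
$$\rho(M)=(k+1)\Bigl((c-1)\lambda_1+\lambda_2+\sum_{j=1}^c(c-j)\lambda_j\Bigr)+2(r-e).$$
\end{pro}

\begin{proof}
We compute the measure of $\Rad(M)$ in $U_V$. An element $u=(\xi_i,A_i)_i$ lies in $\Rad(M)$ if and only if, for all $i$,
\begin{enumerate}
\item[(a)] $A'\xi_i\in M$ for all $A'\in\Alt_c(\lri)$, and
\item[(b)] $(A_i+C_i)\lri^c\subseteq M$.
\end{enumerate}
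Here $C_0\xi'=-\sum_{i\geq1}\mu_i(\xi',\xi_i)$, and $C_i\xi'=\mu_i(\xi_0,\xi')$ for $i\geq1$.

Write $\xi_i=\sum_j\beta_{ij}x_j$. As $A'$ varies, $(x_j\cdot A'x_{j'})_{j,j'}$ runs over all alternating matrices. So (a) says that $\beta_{i1}\in\mfp^{\lambda_2}$ and that $\beta_{ij}\in\mfp^{\lambda_1}$ for $j\geq2$. The set of such $(\xi_i)_i$ has measure $q^{-(k+1)((c-1)\lambda_1+\lambda_2)}$.

Assume (a), so that all $C_i$ vanish modulo $\mfp^{\lambda_2}$. Fix $i$, and put $a_{jj'}=x_j\cdot A_ix_{j'}$ and $c_{jj'}=x_j\cdot C_ix_{j'}$. Condition (b) says that $a_{jj'}+c_{jj'}\in\mfp^{\lambda_j}$ for all $j,j'$. Since $(a_{jj'})$ is alternating and $c_{jj'}\in\mfp^{\lambda_2}$, this is equivalent to
$$c_{11}\in\mfp^{\lambda_1},\qquad a_{1j'}+c_{1j'}\in\mfp^{\lambda_1}\ \ (j'\geq2),\qquad a_{jj'}\in\mfp^{\lambda_j}\ \ (2\leq j<j').$$
Thus (b) has a solution $A_i$ if and only if $x_1\cdot C_ix_1\in\mfp^{\lambda_1}$, and in that case the solutions form a set of measure $q^{-\sum_j(c-j)\lambda_j}$.

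Finally, $\xi_i\equiv\beta_{i1}x_1$ modulo $\mfp^{\lambda_1}$. The solvability conditions therefore read
$$\sum_{i=1}^k\beta_{i1}f_i(x_1)\in\mfp^{\lambda_1}\qquad\text{and}\qquad\beta_{01}f_i(x_1)\in\mfp^{\lambda_1}\ \text{ for all }i\in[k].$$
They involve disjoint sets of variables, all ranging over $\mfp^{\lambda_2}$. Each of the two holds on a proportion $q^{-(r-e)}$.
\end{proof}

We also use the module $R\oplus R^c$ with bracket $[(\alpha,z),(\alpha',z')]=\alpha z'-\alpha'z$. For it, $\rho(M)=\lambda_1+|\lambda|$.

\begin{dfn}\label{def:L}
Let $\bfV=(V_1,\dots,V_m)$ be subschemes of $\PP^{c-1}_R$, where $V_j$ is cut out by $k_j\geq1$ cubic forms. Let $d_1,d_2\in\N_0$. Put
$$U=U_{V_1}\oplus\dots\oplus U_{V_m}\oplus(R\oplus R^c)^{d_1}\oplus R^{d_2},\qquad\mcL(\bfV;d_1,d_2)=U\oplus Z,$$
where distinct summands of $U$ commute and $R^{d_2}$ is central. Set
\begin{equation}\label{eq:nb}
\begin{aligned}
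n&=\operatorname{rk}U=\binom{c+1}{2}\sum_j(k_j+1)+(c+1)d_1+d_2,\\
b&=1+2m+2(c-1)\sum_j(k_j+1)+2d_1.
\end{aligned}
\end{equation}
\end{dfn}

The function $\rho$ is additive over the summands of $U$. By Proposition~\ref{pro:index}, there are positive integers $b_1=b,b_2,\dots,b_c$, independent of $\lri$ and $d_2$, such that
\begin{equation}\label{eq:rho}
|\lambda|+\rho(M)=\sum_{i=1}^c b_ir_i-2\phi_{r_1}(x(M)).
\end{equation}
The last term is read as zero if $r_1=0$.

\subsection{An explicit expression for the ideal zeta function}

\begin{thm}\label{thm:formula}
Let $L=\mcL(\bfV;d_1,d_2)\otimes_R\lri$. Put $X_i=q^{i(n+c-i)}t^{b_i}$ and $u=q^nt^b$. Then
$$\frac{\zeta^{\triangleleft\,\lri}_L(s)}{\zeta_{\lri^n}(s)}=I_c(q^{-1};X_1,\dots,X_c)+\frac{I_{c-1}(q^{-1};X_2,\dots,X_c)}{1-X_1}\sum_{r\geq1}h_r(\bfV)\,u^r.$$
\end{thm}

\begin{proof}
Insert \eqref{eq:rho} into \eqref{eq:GSS}, and write $y^{\phi}=1+(y^{\phi}-1)$. By \eqref{eq:lattices}, the terms $1$ add up to $I_c(q^{-1};X_1,\dots,X_c)$.

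The remaining terms vanish unless $r=r_1>0$. The map $M\mapsto x(M)$ is equivariant under $\mathrm{GL}_c(\lri)$, which acts transitively on the $\binom{c}{1}_{q^{-1}}q^{(c-1)r}$ points of $\PP^{c-1}(\lri/\mfp^r)$. Hence each point arises from exactly
\begin{equation}\label{eq:fibre}
\binom{c-1}{I'}_{q^{-1}}\prod_{i=2}^cq^{i(c-i)r_i}
\end{equation}
lattices of type $\lambda$, where $I'=\{i-1\mid i\geq2,\ r_i>0\}$. Summation over $r_2,\dots,r_c$ gives $I_{c-1}(q^{-1};X_2,\dots,X_c)$. By telescoping,
\begin{equation}\label{eq:telescope}
\sum_{x\in\PP^{c-1}(\lri/\mfp^r)}\bigl(y^{\phi_r(x)}-1\bigr)=\sum_{j=1}^rq^{(c-1)(r-j)}h_j(\bfV).
\end{equation}
Multiply by $u^r$, sum over $r$, and use $X_1=q^{c-1}u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
After a Veronese embedding, $V$ is cut out by quadratic and linear forms, and hence also by cubic forms. Take $\mcL_V=\mcL((V);0,0)$. By Lemma~\ref{lem:intrinsic}, the series in Theorem~\ref{thm:formula} equals $(1-t^2)P_{V,\lri}(q^nt^{b-2})$.
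\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
(1) Choose a projective model of $V$ over $\Z$, and let $d=\dim V$. At primes of good reduction, $P_{V,\Z_p}(z)=|V(\F_p)|\,z/(1-p^dz)$.

(2) Let $\pi$ be a uniformizer of $\lri$, and let $C\subset\PP^2_\lri$ be the conic $x_2^2+x_2x_0=\pi x_1^2$. For $r\geq2$, the coordinate $x_0$ is a unit at every point of $C(\lri/\mfp^r)$. By Hensel's lemma, $x_1/x_0$ maps this set two-to-one onto $\lri/\mfp^r$. Given a polynomial $g$ in $d$ variables, let $V\subseteq C^d$ be cut out by its multi-homogenization in these coordinates. For $r\geq2$, the number $|V(\lri/\mfp^r)|$ is $2^d$ times the number of zeros of $g$ modulo $\mfp^r$. So Theorem~\ref{thm:universal} shows that the Poincar\'e series of $g$ is rational, which is equivalent to the claim.
\end{proof}

\section{Counting ideals in direct products -- proof of Theorem~\ref{thm:square}}\label{sec:products}

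\subsection{A multiplicative invariant}

Let $L$ be any $\lri$-algebra, free of finite rank, and let $B$ be a finite $\lri$-module. For $x\in L$, put $x^\sharp=Lx+xL$. A \emph{$B$-pair} $(J,\varphi)$ consists of a submodule $J\leq L$ of finite index and a map $\varphi\in\Hom_\lri(J,B)$ such that
$$J=\{x\in L\mid x^\sharp\subseteq\ker\varphi\}.$$
Define
$$F_L(\lambda)=\sum_{B_\lambda\text{-pairs }(J,\varphi)}|L:J|^{-s}\in\N_0[[t]].$$

For an ideal $I$, put $J_I=\{x\mid x^\sharp\subseteq I\}\supseteq I$. Taking $I=\ker\varphi$, we see that a $B$-pair amounts to an ideal $I$ of finite index together with an injection $J_I/I\to B$. Thus
\begin{equation}\label{eq:Finj}
F_L(\lambda)=\sum_I|L:J_I|^{-s}\,|\Inj(J_I/I,B_\lambda)|.
\end{equation}

Recall that $|\Aut B_\lambda|=a_\lambda(q)$ for a monic polynomial $a_\lambda$ without zeros in $(1,\infty)$. Put $w_\lambda=Y^{|\lambda|}/a_\lambda(X)\in\mcA[Y]$. For a family $(F_\lambda)$ of power series in $Y$, indexed by all partitions, define
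$$\langle F_\lambda\rangle=\Bigl(\sum_\lambda w_\lambda\Bigr)^{-1}\sum_\lambda w_\lambda F_\lambda.$$
The sums converge $Y$-adically. For series in $t$ we use the same notation, with $(X,Y)=(q,t)$.

\begin{pro}\label{pro:average}\
\begin{enumerate}
\item $\zeta^{\triangleleft\,\lri}_L(s)=\langle F_L(\lambda)\rangle$.
\item Let $L=L_1\times\dots\times L_g$, where $L_i$ is an algebra over a finite unramified extension $\Lri_i$ of $\lri$. Then $F_L(\lambda)=\prod_iF_{L_i}(\lambda)$, where $F_{L_i}$ is formed over $\Lri_i$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $C$ be a finite module. Counting extensions $0\to C\to B\to D\to0$ in two ways gives an identity that goes back to Cohen and Lenstra \cite[Section~3]{CL}:
$$\sum_B\frac{|\Inj(C,B)|}{|\Aut B|}|B|^{-s}=|C|^{-s}\sum_D\frac{|\Ext^1(D,C)|}{|\Hom(D,C)|}\frac{|D|^{-s}}{|\Aut D|}=|C|^{-s}\sum_D\frac{|D|^{-s}}{|\Aut D|}.$$
Apply this to $C=J_I/I$ in \eqref{eq:Finj}.

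(2) Put $\Lri=\prod_i\Lri_i$. Each $x^\sharp$ is an $\Lri$-submodule of $L$, and $(\alpha x)^\sharp\subseteq x^\sharp$ for $\alpha\in\Lri$. So in any $B$-pair, $J$ is an $\Lri$-submodule. By adjunction, $\varphi$ corresponds to an $\Lri$-linear map $\widetilde\varphi:J\to\Hom_\lri(\Lri,B)$, whose kernel is the largest $\Lri$-submodule of $\ker\varphi$. Hence $x^\sharp\subseteq\ker\varphi$ if and only if $x^\sharp\subseteq\ker\widetilde\varphi$. It follows that a $B$-pair for $L$ is the same as a family of $\Hom_\lri(\Lri_i,B)$-pairs for the $L_i$. As $\Lri_i$ is unramified, the $\Lri_i$-module $\Hom_\lri(\Lri_i,B_\lambda)$ has type $\lambda$.
\end{proof}

\subsection{Variation with the prime}

\begin{lem}\label{lem:denef.F}
For every ring $\mcL$ there are a finite set $S$ of primes, finitely many schemes $\mcY_i$ as in Proposition~\ref{pro:denef}, and series $R_{i,\lambda}\in\mcA[[Y]]$, such that
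$$F_{\mcL(\lri)}(\lambda)=\sum_i|\mcY_i(\F_q)|\,R_{i,\lambda}(q,t)$$
for all $\lambda$, all $p\notin S$, and all finite unramified extensions $\lri$ of $\Z_p$.
\end{lem}

\begin{proof}
The number $|\Inj(B_\mu,B_\lambda)|$ is a polynomial in $q$, and is zero unless $|\mu|\leq|\lambda|$. By \eqref{eq:Finj}, it suffices to treat the number of ideals $I$ of a given index $q^m$ for which $J_I/I$ has a given type.

Identify $\mcL$ with $\Z^N$. Let $C_1,\dots,C_{2N}$ be the matrices of left and right multiplication by the basis elements. The $N\times N$ matrices $A$ whose rows span a given lattice $I$ of index $q^m$ form a set of measure $q^{-Nm}\prod_{i=1}^N(1-q^{-i})$. The lattice is an ideal if and only if the block matrix
$$(A\mid AC_1A^{-1}\mid\dots\mid AC_{2N}A^{-1})$$
is integral. In that case, its elementary divisors give the type of $J_I/I$. So the relevant set of matrices $A$ is a finite Boolean combination of sets $\{v(g)\geq j\}$. Here $g$ runs over a fixed finite set of polynomials, namely $\det A$ and the minors of $\det A$ times the block matrix. Now apply Proposition~\ref{pro:denef}(1).
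\end{proof}

Fix finitely many rings, and collect the schemes $\mcY_i$ for all of them. Fix a prime $\ell$. Let $G$ be the Zariski closure, over $\overline{\Q}_\ell$, of the image of the absolute Galois group of $\Q$ acting on
$$\Q_\ell(-1)\oplus\bigoplus_{i,j}H^j_c(\mcY_{i,\overline\Q},\Q_\ell).$$
Let $K$ be the fixed field of the preimage of the identity component $G^0$, and let $T$ be a maximal torus of $G^0$. We identify $X$ with the character of $T$ on $\Q_\ell(-1)$. Let $\chi_i\in\Z[X^*(T)]$ be the virtual character of $T$ on the cohomology of $\mcY_i$.

For almost all $p$ that split completely in $K$, the semisimple part of a geometric Frobenius element is conjugate to some $\tau_p\in T$. By the trace formula (see \cite[Chapter~4]{S2}), after enlarging $S$ we have, for all such $p\notin S$ and all $f\geq1$,
\begin{equation}\label{eq:trace}
X(\tau_p^f)=p^f,\qquad\chi_i(\tau_p^f)=|\mcY_i(\F_{p^f})|.
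\end{equation}

Choose a basis $x_0,x_1,\dots,x_d$ of $X^*(T)$ such that $X=x_0^j$ for some $j\geq1$. Put
$$\mcR=\mcA[(\chi_i)_i]\subseteq\Q(x_0)[x_1^{\pm1},\dots,x_d^{\pm1}].$$
Elements of $\mcR$ can be evaluated at $\tau_p^f$, and their values are rational. We need two facts about them.

\begin{enumerate}
\item[(A)] \emph{Let $K'$ be a number field. An element of $\mcR$ that vanishes at $\tau_p$ for almost all $p$ splitting completely in $KK'$ is zero.} Indeed, after clearing denominators it is the restriction of a regular class function on $G$. By Chebotarev's theorem, the Frobenius classes in question are Zariski dense in $G^0$.
\item[(B)] $\mcR\cap\Q(x_0)=\mcA$. Indeed, an element of the intersection has the form $\sum_{i<j}R_i(X)x_0^i$ with $R_i\in\mcA$. Its value at $\tau_p$ is rational, while $x_0(\tau_p)$ is a $j$-th root of $p$ and so has degree $j$ over $\Q$. Hence $R_i(p)=0$ for $i>0$ and infinitely many $p$.
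\end{enumerate}

For each of our rings $\mcL$, define
$$\bfF^{\mcL}_\lambda=\sum_i\chi_iR_{i,\lambda}\in\mcR[[Y]].$$
This is a Laurent polynomial in $x_1,\dots,x_d$ over $\Q(x_0)[[Y]]$, and \emph{its exponents lie in a finite set that is independent of $\lambda$}. By Proposition~\ref{pro:average} and \eqref{eq:trace}, the series $\bfZ_g=\langle(\bfF^{\mcL}_\lambda)^g\rangle$, evaluated at $\tau_p$ and $Y=p^{-s}$, gives $\zi_{\mcL^g,p}(s)$.

\begin{lem}\label{lem:generic}
If $\mcL^g$ is finitely or potentially uniform, then $\bfZ_g\in\Q(X,Y)$. In particular, finite uniformity implies potential uniformity.
\end{lem}

\begin{proof}
Suppose that $W_1,\dots,W_k$ give the Euler factors at almost all primes that split completely in $K'$. If $\bfZ_g$ differs from every $W_i$, choose a non-zero coefficient of each Laurent series $\bfZ_g-W_i$. After clearing denominators, their product is a non-zero element of the domain $\mcR$ that contradicts (A).
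\end{proof}

\subsection{Proof of Theorem~\ref{thm:square}}

We say that $\mcL$ is \emph{of Tate type} if $\bfF^{\mcL}_\lambda\in\mcA[[Y]]$ for all $\lambda$.

\begin{pro}\label{pro:squares}
If $\mcL^g$ is potentially uniform for some even $g$, then $\mcL$ is of Tate type.
\end{pro}

\begin{proof}
Suppose not. By (B), some $\bfF^{\mcL}_\lambda$ involves a monomial $x^\nu=x_1^{\nu_1}\cdots x_d^{\nu_d}$ with $\nu\neq0$. Choose a total order on the group $\Z^d$ in which this exponent is positive. Now let $\nu>0$ be the largest exponent that occurs in any $\bfF^{\mcL}_\lambda$, and let $f_\lambda\in\Q(x_0)[[Y]]$ be its coefficient in $\bfF^{\mcL}_\lambda$. The coefficient of $x^{g\nu}$ in $\bfZ_g$ is $\langle f_\lambda^g\rangle$.

Call a non-zero element of $\Q(x_0)[[Y]]$ positive if its lowest coefficient is positive for all large real $x_0$. Products and convergent sums of positive elements are positive. Each $w_\lambda$ is positive, and so is each non-zero $f_\lambda^g$, because $g$ is even. Hence $\langle f_\lambda^g\rangle\neq0$. This contradicts Lemma~\ref{lem:generic}.
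\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $\mcL$ be of Tate type. Given $\mathbf f$, put
$$W_{\mathbf f}=\Bigl\langle\prod_{i=1}^g\bfF^{\mcL}_\lambda(X^{f_i},Y^{f_i})\Bigr\rangle\in\mcA[[Y]].$$
By Proposition~\ref{pro:average} and \eqref{eq:trace}, $W_{\mathbf f}(p,p^{-s})$ is the $\Z_p$-ideal zeta function of $\prod_i\mcL(\Lri_i)$. Here $p\notin S$ splits completely in $K$, and $\Lri_i$ is unramified of degree $f_i$ over $\Z_p$.

To see that $W_{\mathbf f}$ is rational, choose cyclic fields $K_i$ of degree $f_i$ such that $K,K_1,\dots,K_g$ are linearly disjoint. Infinitely many primes split completely in $K$ and are inert in all $K_i$. Apply Proposition~\ref{pro:denef}(2) to $\prod_i\mcL(\mcO_{K_i})$ at these primes. It shows that the Hankel matrix of the coefficients of $W_{\mathbf f}(p,Y)$ has bounded rank for infinitely many $p$. So that of $W_{\mathbf f}$ has finite rank, and $W_{\mathbf f}\in\Q(X,Y)$.

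Thus rings of Tate type have the property in (2). Taking $\mathbf f=(1,1)$ shows that they lie in $\mfU$. Together with Proposition~\ref{pro:squares}, this identifies $\mfU$ with the rings of Tate type and proves (2). If $\mcO$ has degree $g$, then $\mcL(\mcO)$ and $\mcL^g$ have the same Euler factors at the primes that split completely in $\mcO$. So Proposition~\ref{pro:squares} also gives (3).

By Proposition~\ref{pro:average}(2) and (A), we have $\bfF^{\mcL_1\times\mcL_2}_\lambda=\bfF_\lambda^{\mcL_1}\bfF_\lambda^{\mcL_2}$. Hence $\mfU$ is closed under direct products. Conversely, suppose that this product does not involve $x_1,\dots,x_d$. The pairs with $J=L$ show that the constant term in $Y$ of $\bfF^{\mcL_i}_\lambda$ is $X^{\delta_i|\lambda|}$, where $\delta_i$ is the rank of $\mcL_i$ modulo the span of all products. In particular, both factors are non-zero. Being Laurent polynomials over a domain, they must both be monomials in $x_1,\dots,x_d$, and their constant terms show that the exponents are zero. By (B), both rings are of Tate type. This proves (1), and the last assertion of the theorem follows.
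\end{proof}

\section{Application to uniformity -- proof of Theorem~\ref{thm:counter}}\label{sec:counter}

From now on $\lri=\Z_p$, and $E$ is the curve of Section~\ref{subsec:curve}.

\subsection{Two schemes with complementary point counts}

The negative contributions come from a family of quadric surfaces whose total space is the ordinary threefold double point.

\begin{lem}\label{lem:quadric}
Let $a\in\Z/p^r$. The quadric $\xi_1\xi_2=\xi_3(\xi_3-a\xi_0)$ in $\PP^3$ has $(p+1)^2p^{2r-2}$ points over $\Z/p^r$ if $a^2\neq0$. If $a^2=0$, this number is reduced by $p^{2r-\lfloor r/2\rfloor-1}$.
\end{lem}

\begin{proof}
The points with $p\mid\xi_0$ lie over a smooth conic, along which the quadric is smooth. There are $(p+1)p^{2r-2}$ of them. Let $A_r(a)$ be the number of points with $\xi_0=1$. We must show that $A_r(a)=p^{2r}+p^{2r-1}$, less the stated correction.

If $a$ is a unit, then the affine surface is smooth and has $p^2+p$ points modulo $p$. If $p\mid a$, then it has $(p^2-1)p^{2r-2}$ points that are non-zero modulo $p$. The number of the other points is $1$ if $r=1$, is $p^3$ if $r=2$, and is $p^3A_{r-2}(a/p)$ if $r\geq3$. The claim follows by induction.
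\end{proof}

\begin{pro}\label{pro:pair}
There are projective $\Z$-schemes $V_+$ and $V_-$ and polynomials $\Pi_3,\Pi_4\in\Z[X]$ with the following properties.
\begin{enumerate}
\item For all primes $p$ and all $r\geq1$,
$$|V_+(\Z/p^r)|+|V_-(\Z/p^r)|=\Pi_3(p)\,p^{3r-3}+\Pi_4(p)\,p^{4r-4}.$$
\item For every prime $p$ there is $\theta_p$ such that $|V_+(\Z/p^r)|=\theta_p\,p^{3r-3}$ for all $r\geq2$. If $p\neq11$, this also holds for $r=1$, and $\theta_p=798(1+p+p^2+p^3+pE_p)$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $V'$ be the blow-up of $\PP^3_\Z$ along the plane cubic $x_3=f=0$. Locally it is given by $\eta_0f=\eta_1x_3$ in $\mathbb A^3\times\PP^1$. Let $V''$ be the quadric bundle $\xi_1\xi_2=\xi_3(\xi_3-f\xi_0)$ over $\PP^2_\Z$. It lies in the split $\PP^3$-bundle in which $\xi_1,\xi_2,\xi_3$ are twisted by $\mcO(3)$ relative to $\xi_0$. We compare their numbers of points over $\Z/p^r$ with
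\begin{equation}\label{eq:expected}
(1+p+p^2+p^3)p^{3r-3}\qquad\text{and}\qquad(1+p+p^2)(p+1)^2p^{4r-4},
\end{equation}
respectively. Deviations occur only over points of $E(\F_p)$.

Over a smooth point of $E(\F_p)$, the scheme $V'$ has $p^{3r-2}$ extra points. The residue class of such a point contains $p^{2r-1-\lceil r/2\rceil}$ points of $\PP^2(\Z/p^r)$ at which $f^2=0$. By Lemma~\ref{lem:quadric}, $V''$ has $p^{3r-2}$ missing points there. The two deviations cancel. So for $p\neq11$, the count for $V'\sqcup V''$ is the sum of the two expressions in \eqref{eq:expected}.

Now let $p=11$. Over the node we have $v(f)=1$. There $V'$ has $p$ extra points for $r=1$ and $(p-1)p^{3r-3}$ extra points for $r\geq2$. The scheme $V''$ has $p$ missing points for $r=1$, has $p^4$ missing points for $r=2$, and has none missing for $r\geq3$.

We repair this discrepancy with three further schemes. Let $C$ be the conic
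$$x_0^2+x_0x_2+3x_2^2+x_1^2=0.$$
It is smooth at all primes other than $11$. Four times its equation is $(2x_0+x_2)^2+(2x_1)^2+11x_2^2$, so $C$ has one point modulo $11$ and none modulo $11^2$. Put
$$\Delta=\Spec\,(\Z/11^2)[z_1,\dots,z_4]/(z_1,\dots,z_4)^2.$$
Each scheme in the table below has, for $p\neq11$, a point count of the shape required in (1). The entries give the deviation from that formula at $p=11$, divided by $11^{3r-3}$.
$$\begin{array}{c|ccc|c}
\text{scheme}&r=1&r=2&r\geq3&\text{copies}\\\hline
V'\sqcup V''&0&-1&10&6\cdot133\\
C\times\PP^2&-11\cdot133&-12\cdot133&-12\cdot133&5\\
\Delta&1&11&0&6\cdot133\\
\Spec\F_{11}&1&0&0&49\cdot133
\end{array}$$
With the indicated numbers of copies, the deviations add up to zero for every $r$. Let $V_+$ be the disjoint union of the $798$ copies of $V'$, and let $V_-$ be the disjoint union of all the rest. Then (1) holds, and (2) follows from the counts for $V'$.
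\end{proof}

\subsection{A toric identity}

Consider $\PP^1\times\mathbb A^1$ with coordinates $((\eta:\eta'),w)$. For integers $0\leq\kappa\leq N$ and $0\leq m\leq N$, define two triples $\bfD^\pm=\bfD^\pm(N,\kappa,m)$ of closed subschemes by the following ideals:
\begin{align*}
\bfD^+&:\quad(w^m),\quad w^{N-\kappa}(\eta,w^{\kappa+1}),\quad w^{N-\kappa+1}(\eta,w^{\kappa}),\\
\bfD^-&:\quad(w^m),\quad w^{N-\kappa}(\eta,w^{\kappa}),\quad w^{N-\kappa+1}(\eta,w^{\kappa+1}).
\end{align*}
The ideals are monomial. Hence $h_r(\bfD^\pm)$ is a polynomial in $p$ and $y$, of degree at most $3r$ in $y$. Moreover, $\sum_rh_r(\bfD^\pm)z^r$ is a fixed rational function of $p,y,z$, as it is obtained by summing monomials over the lattice points $(r,v(w),v(\eta))$ of finitely many rational polyhedra.

\begin{lem}\label{lem:toric}
There are polynomials $c_\alpha\in\Q(p)[y,z]$, for $\alpha\geq1$, independent of $(N,\kappa,m)$, such that
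$$\sum_{r\geq1}\bigl(h_r(\bfD^+)-h_r(\bfD^-)\bigr)(p^{-2}z)^r=(1-z)\sum_{\alpha\geq1}\Xi^\alpha c_\alpha,\qquad\Xi=p^{-1-\kappa}z^Ny^{m+2N}.$$
Every monomial $y^iz^j$ in $c_\alpha$ has $j\geq1$ and $i\leq2j$, and $c_1=(p^{-1}-p^{-2})(y^2-y)z$.
\end{lem}

\begin{proof}
Give each class modulo $p^r$ in $(\PP^1\times\mathbb A^1)(\Z_p)$ the measure $p^{-2r}$. The left-hand side equals
$$(1-z)\sum_{r\geq1}z^r\int\bigl(y^{\phi_r^+}-y^{\phi_r^-}\bigr),$$
where $\phi^\pm_r$ belongs to $\bfD^\pm$. Put $\alpha=v(w)$. The integrand vanishes if $\alpha=0$ or $v(\eta)\leq\kappa\alpha$.

Otherwise write $v(\eta)=\kappa\alpha+\gamma$ with $\gamma\geq1$, and put $\gamma'=\min\{\gamma,\alpha\}$. The points with given $(\alpha,\gamma)$ have measure $(1-p^{-1})^2p^{-(1+\kappa)\alpha-\gamma}$. At such a point, the valuations of the three ideals are
$$(m\alpha,\ N\alpha+\gamma',\ N\alpha+\alpha)\ \text{ for }\bfD^+,\qquad(m\alpha,\ N\alpha,\ N\alpha+\alpha+\gamma')\ \text{ for }\bfD^-.$$
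The integrand therefore vanishes unless $r=N\alpha+j$ with $0<j<2\alpha$. The identity follows, with
$$c_\alpha=(1-p^{-1})^2\sum_{\gamma\geq1}p^{-\gamma}\sum_{j=1}^{2\alpha-1}z^j\bigl(y^{\min\{j,\gamma'\}+\min\{j,\alpha\}}-y^{\min\{j,\alpha+\gamma'\}}\bigr).\qedhere$$
\end{proof}

\subsection{The Lie ring}

Let $l$ be a large integer. Put $N=4^l$ and $m=2^l+1$, and set
$$\bfD_1^\pm=\bfD^\pm(N,0,0),\qquad\bfD_2^\pm=\bfD^\pm(N+2,N,m).$$
Let $\bfV$ be the family of twelve closed subschemes of
$$(V_+\sqcup V_-\sqcup V_-\sqcup V_+)\times\PP^1\times\mathbb A^1$$
formed by the triples $V_+\times\bfD_1^+$, $V_-\times\bfD_1^-$, $V_-\times\bfD_2^+$, and $V_+\times\bfD_2^-$, placed on the four respective pieces.

Although the exponents are exponential in $l$, we can realize $\bfV$ by a Lie ring whose rank is polynomial in $l$. This leaves room to prescribe the invariants $n$ and $b$ of \eqref{eq:nb}.

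\begin{lem}\label{lem:size}
For large $l$, the family $\bfV$ has a projective embedding cut out by cubic forms, and there are $d_1,d_2\geq1$, such that $\mcL(\bfV;d_1,d_2)$ has
$$n=N/2-5\qquad\text{and}\qquad b=m+4.$$
\end{lem}

\begin{proof}
All our ideals contain $w^{2N}$, so we may replace $\mathbb A^1$ by $\Spec\Z[w]/(w^{2N})$. The functions $w_*=1$ and $w_i=w^{2^i}$, for $0\leq i\leq2l$, embed this scheme in $\PP^{2l+1}$. Its image is defined by
$$w_i^2=w_*w_{i+1}\quad(0\leq i<2l),\qquad w_{2l}^2=0.$$
Every exponent of $w$ in our generators has at most three non-zero binary digits. So the corresponding power of $w$ is a product of at most three of the $w_i$.

Fix an embedding of $V_+\sqcup V_-\sqcup V_-\sqcup V_+$ in some $\PP^e_\Z$. The twelve subschemes of $\PP^e\times\PP^1\times\PP^{2l+1}$ are then cut out by forms of multidegree $(\delta,\delta,\delta)$, for some $\delta$ independent of $l$. The Segre--Veronese embedding of this multidegree maps to $\PP^{c-1}$ with $c=O(l^\delta)$. It presents each subscheme by linear and quadratic forms, and hence by at most $c^3$ cubic forms.

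By \eqref{eq:nb}, the values of $n$ and $b$ for $d_1=d_2=0$ are bounded by a polynomial in $l$, and $b$ is odd. As $m+4=2^l+5$ is odd, we can choose $1\leq d_1\leq2^l$ to make $b=m+4$. Then $n=O(l^\delta2^l)$, which is less than $4^l/2-5$ for large $l$. Choose $d_2\geq1$ to make up the difference.
\end{proof}

Fix such data. For $k\geq-1$, put $\mcL^{(k)}=\mcL(\bfV;d_1,d_2+k)$, and let $\mcL=\mcL^{(0)}$. Then $\mcL^{(k)}\simeq\mcL\times\Z^k$ for $k\geq0$, and $\mcL\simeq\mcL^{(-1)}\times\Z$.

\begin{pro}\label{pro:k}
The Lie ring $\mcL$ is uniform. For $k\neq0$, the Lie ring $\mcL^{(k)}$ is neither finitely nor potentially uniform.
\end{pro}

\begin{proof}
We apply Theorem~\ref{thm:formula} to $\mcL^{(k)}$, so that $u=p^{N/2-5+k}t^{m+4}$. Put $\delta_{i,r}=h_r(\bfD_i^+)-h_r(\bfD_i^-)$. By Lemma~\ref{lem:intrinsic},
\begin{multline}\label{eq:hV}
h_r(\bfV)=\bigl(|V_+(\Z/p^r)|+|V_-(\Z/p^r)|\bigr)\bigl(h_r(\bfD_1^-)+h_r(\bfD_2^+)\bigr)\\
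+|V_+(\Z/p^r)|\,(\delta_{1,r}-\delta_{2,r}).
\end{multline}
By Proposition~\ref{pro:pair}(1), the first summand contributes to $\sum_rh_r(\bfV)u^r$ a rational function of $(p,t)$ that is the same for all primes.

For the second summand, put $z=p^5u$. Let $\Xi_1$ and $\Xi_2$ be the monomials of Lemma~\ref{lem:toric} for the two parameter sets. Then
$$\Xi_2/\Xi_1=p^{-N}z^2y^{m+4}=p^{10-N}u^2t^{-2m-8}=p^{2k}.$$
Lemma~\ref{lem:toric} also shows that $\delta_{i,1}=0$. By Proposition~\ref{pro:pair}(2), the second summand therefore contributes, for every prime $p$,
\begin{equation}\label{eq:hidden}
\theta_p\,p^{-3}(1-z)\sum_{\alpha\geq1}(1-p^{2k\alpha})\,\Xi_1^\alpha c_\alpha.
\end{equation}

For $k=0$ this vanishes, so $\mcL$ is uniform.

Let $k\neq0$. The monomials $zy^2$ and $\Xi_1=p^{-1}(zy^2)^N$ are positive powers of $t$, up to powers of $p$. So the term of lowest order in $t$ of \eqref{eq:hidden} is
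$$\theta_p\,p^{-3}(1-p^{2k})(p^{-1}-p^{-2})\,\Xi_1\,zy^2.$$
For $p\neq11$, the number $\theta_p$ is a non-constant affine function of $E_p$. The factor in front of the series in Theorem~\ref{thm:formula} has constant term $1$, as does $\zeta_{\Z_p^{n+k}}(s)$. Hence some coefficient of $\zi_{\mcL^{(k)},p}(s)$ satisfies the hypothesis of Lemma~\ref{lem:curve}.
\end{proof}

\subsection{Direct powers and base extensions}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Proposition~\ref{pro:k} proves that $\mcL$ is uniform, as well as (1) and the last assertion. It remains to prove (2) and (3).

Let $(J,\varphi)$ be a $B$-pair for $L=\mcL(\Z_p)=U\oplus Z$. Then $J\supseteq Z$. If $\psi=\varphi|_Z$, then $J=\Rad(\ker\psi)\oplus Z$. Conversely, each $\psi\in\Hom(Z,B)$ has $|B|^n$ extensions to this module. Thus
$$F_L(\lambda)=p^{n|\lambda|}\sum_{\psi\in\Hom(Z,B_\lambda)}t^{\rho(\ker\psi)}.$$
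Sort the maps $\psi$ by their kernels, and use \eqref{eq:lattices}, \eqref{eq:rho}, \eqref{eq:fibre}, \eqref{eq:telescope}, and \eqref{eq:hV}. We find that there are $F_\lambda^0,F_\lambda^1\in\mcA[Y]$ with
$$F_L(\lambda)=F^0_\lambda(p,t)+E_p\,F^1_\lambda(p,t)\qquad\text{for all }p\neq11.$$

Not all $F_\lambda^1$ vanish. Indeed, $F_{\Z_p}(\lambda)=p^{|\lambda|}$ for the abelian Lie algebra $\Z_p$. If all $F^1_\lambda$ were zero, then by Proposition~\ref{pro:average} every coefficient of $\zi_{\mcL\times\Z,p}(s)$ would be a rational function of $p$ for $p\neq11$. This would contradict the proof of Proposition~\ref{pro:k} and the Zariski density of the points $(p,E_p)$.

Let $g\geq2$. By Proposition~\ref{pro:average}, for $p\neq11$ the Euler factor $\zi_{\mcL^g,p}(s)$ is the value at $(X,Y,\mathsf E)=(p,t,E_p)$ of
$$\Psi=\bigl\langle(F^0_\lambda+\mathsf E\,F^1_\lambda)^g\bigr\rangle\in\mcA[\mathsf E][[Y]].$$
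Choose a prime $p\neq11$ such that $F^1_\lambda(p,t)\neq0$ for some $\lambda$. At $(p,t,E_p)$, the second derivative of $\Psi$ with respect to $\mathsf E$ is
$$g(g-1)\bigl\langle F_L(\lambda)^{g-2}\,F^1_\lambda(p,t)^2\bigr\rangle.$$
Each $F_L(\lambda)$ has positive constant term. So every non-zero summand is a series in $t$ with positive lowest coefficient, and the sum is non-zero. Hence some coefficient of $\Psi$ is non-constant in $\mathsf E$, and Lemma~\ref{lem:curve} gives (2).

If $\mcO$ has degree $g\geq2$, then $\mcL(\mcO)$ and $\mcL^g$ have the same Euler factors at the primes that split completely in $\mcO$. So Lemma~\ref{lem:curve} gives (3) as well.
\end{proof}

\end{document}
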